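\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\F{\mathcal F}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\qed{\hfill\rule{.2cm}{.2cm}\par\medskip}
\def\pf{\noindent$\Box$ Proof. }
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal Error Bounds for the Deadlock Time of Distributed Algorithms in an Ergodic Markovian Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the deadlock time $\tau^{(m)}$ of a distributed system of size $m$, modeled by a reflected random walk driven by an ergodic Markov chain. Comets, Delarue and Schott proved that $\ln\E\tau^{(m)}=m\bar V+o(m)$. We show that the error is $O(m^{1/3})$ for Lipschitz transition probabilities, provided that the equilibrium of the averaged dynamics is exponentially stable. The exponent cannot be lowered on either side. It is attained by a smooth planar model, for which no Eyring-Kramers formula holds. Without exponential stability, the term $o(m)$ cannot be improved at all. We also prove the exponential limit law, with an exponentially small error and without the contraction and parity conditions required so far.
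\end{abstract}

{\footnotesize
\noindent{\bf Short Title:} Error Bounds for the Deadlock Time

\noindent{\bf Key words and phrases:} Large deviations, distributed algorithm, exit time, reflected random walk, Hamilton-Jacobi equation

\noindent{\bf AMS subject classifications:} Primary 60F10; secondary 60K37, 60J10

\tableofcontents}

\section{Introduction}

When several processes draw on a common stock of resource, the stock is eventually exhausted. The time needed to reach this deadlock is the basic measure of performance for colliding stacks and for the banker algorithm. It was analyzed by Yao \cite{Yao}, Flajolet \cite{Fla} and Louchard and Schott \cite{LS} for constant transition probabilities, and by Maier \cite{Mai} for state-dependent ones. Comets, Delarue and Schott let the transitions depend also on an ergodic Markov chain, first in a neutral regime \cite{CDS1} and then in a stable one \cite{CDS2}. In the stable regime, their main result \cite[Theorem 4.2]{CDS2} is the Freidlin-Wentzell estimate
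\begin{equation}\label{FW}
\ln\E\tau^{(m)}=m\bar V+o(m),
\end{equation}
where $\bar V$ is the least value of the quasi-potential on the deadlock boundary. They also obtain an exponential limit law \cite[Theorem 4.9]{CDS2}, under a contraction condition on the transitions and a parity condition on the environment. Champagnat, Schott and Villemonais \cite{CSV} later gave non-asymptotic bounds in terms of eigenvalues that have to be computed numerically. We know of no earlier estimate of the error in \eqref{FW} for this model.

It is natural to expect a formula $\E\tau^{(m)}\sim Cm^\gamma e^{m\bar V}$, see \cite{Mai2}, by analogy with the Eyring-Kramers formulas for diffusions \cite{BEGK,BR}. We show that this is false in general, and we determine what replaces it. If the equilibrium is exponentially stable, then
\begin{equation}\label{main}
\bigl|\ln\E\tau^{(m)}-m\bar V\bigr|\le Cm^{1/3}
\end{equation}
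(Theorem \ref{th:main}). This holds in every dimension, and nothing is assumed on the regularity of the quasi-potential or on the uniqueness and shape of the optimal paths. The error can exceed $cm^{1/3}$, even for smooth coefficients, and it can be less than $-m^\gamma$ for any given $\gamma<1/3$ (Theorem \ref{th:opt}). The stability hypothesis cannot be dropped: in dimension four, the hypotheses of \cite{CDS2} allow arbitrarily slow convergence in \eqref{FW} (Theorem \ref{th:slow}). The exponential law, in contrast, needs no extra hypothesis (Theorem \ref{th:exp}). We do not identify the coefficient of $m^{1/3}$, and our examples of negative error do not reach the exponent $1/3$ itself.

The proof of \eqref{main} rests on two finite-time estimates, in which a spatial tolerance $\delta$ is paid for by an error $1/(m\delta^2)$. For Brownian motion, the same balance gives the exponent $2/3$ in Strassen's law, see Grill \cite{Gri} and Talagrand \cite{Tal}. Our lower estimate combines a change of measure with a small ball bound, as in de Acosta \cite{dA}. Our upper estimate mollifies a subsolution of the Hamilton-Jacobi equation, as in Krylov \cite{Kry} and Barles and Jakobsen \cite{BJ}, and uses the gain in Jensen's inequality to absorb the second derivatives. The related vanishing viscosity problem, with $\eps=1/m$, has rate $\eps|\ln\eps|$ for smooth uniformly convex Hamiltonians without boundary \cite{CD}. With Neumann conditions, Goffi \cite{Gof} obtains the rate $\sqrt\eps$, with one-sided improvements in the quadratic case. These results concern a finite time horizon, whereas \eqref{main} amounts to the rate $\eps^{2/3}$ on an infinite one. Our smooth example uses the cube-root cost of confinement near a wall, familiar from \cite{FS}. The slowly converging example uses a function of Whitney \cite{Whi}.

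The paper is arranged as follows. Section 2 describes the model, and Section 3 contains the finite-time estimates. In Section 4 we prove \eqref{main} and the exponential law. Sections 5 and 6 are devoted to the examples. The proofs of three lemmas are postponed to the Appendix (Section 7).

\section{The Model}

We use the model of \cite{CDS2}. Let $\Lambda=[0,1]^d$, $\Lambda_m=\Lambda\cap m^{-1}\Z^d$ and $\mathcal V=\{\pm e_1,\dots,\pm e_d\}$. The environment $(\xi_n)$ is a Markov chain on a finite set $E$, with transition matrix $P$. The walker $X_n$ lives in $\{0,\dots,m\}^d$, and we put $Z_n=X_n/m$. Given the past $\F_n$, a step $f_n\in\mathcal V$ and the next state $\xi_{n+1}$ are drawn independently, with laws $p(Z_n,\xi_n,\cdot)$ and $P(\xi_n,\cdot)$. Then $X_{n+1}=X_n+f_n$ if this point lies in $[0,m]^d$, and $X_{n+1}=X_n-f_n$ otherwise. We write $\P^i_x$ for the law with $Z_0=x$ and $\xi_0=i$.

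The norm $|\cdot|$ is Euclidean. The letters $c,C$ denote positive constants that do not depend on $m$ or on the starting state, and $m$ is always assumed large.

\subsection{Main Assumptions}

\noindent{\bf Assumption (A.1).} The function $p(x,i,v)$ is Lipschitz in $x\in\Lambda$.

\smallskip\noindent{\bf Assumption (A.2).} $p(x,i,v)>0$ for all $x\in\Lambda$, $i\in E$ and $v\in\mathcal V$.

\smallskip\noindent{\bf Assumption (A.3).} The matrix $P$ is irreducible.

\smallskip
These assumptions are in force throughout. With $\mu$ the invariant law of $P$, the averaged drift is $\bar f(x)=\sum_{i,v}\mu(i)p(x,i,v)v$.

\subsection{Controlled Paths and Skorohod Problem}

For $x\in\Lambda$ and a locally integrable $v$, let $\phi=\Psi(x,v)$ be the solution of the Skorohod problem \cite{LSz}: it is absolutely continuous, takes values in $\Lambda$, starts at $x$, and $v_t-\dot\phi_t$ lies in the outward normal cone at $\phi_t$ for a.e.\ $t$. We call $(\phi,v)$ a {\it controlled path}. The problem splits into $d$ scalar ones. For constant $v$, $\Psi(x,v)_t=\Pi(x+tv)$, where $\Pi$ is the projection on $\Lambda$. The averaged flow is the solution of $\chi^x=\Psi(x,\bar f(\chi^x))$.

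\begin{lem}\label{sko}
{\rm(a)} $|\Psi(x,v)_t-\Psi(x',v')_t|\le C|x-x'|+C\sup_{s\le t}|\int_0^s(v-v')|$.

{\rm(b)} Given $x,x',v$ and $T\ge1$, there is a constant vector $w$ with $|w|\le|x-x'|$ and $\Psi(x',v+w)_T=\Psi(x,v)_T$.

{\rm(c)} $|Z_n-\Psi(Z_0,f_{\lfloor m\cdot\rfloor})_{n/m}|_\infty\le1/m$ for all $n$.
\end{lem}

\pf We may take $d=1$. While $\phi'>\phi$, the path $\phi'$ is not pushed up and $\phi$ is not pushed down, so $\dot\phi'-\dot\phi\le v'-v$. This gives (a). For (b), suppose that $x'\ge x$. By the same remark, the gap at time $T$ is nonnegative for $w=0$ and nonpositive for $w=(x-x')/T$. It is continuous in $w$ by (a). Statement (c) follows by induction on $n$, looking at the steps where one of the two walks is reflected. \qed

\subsection{Hamiltonian and Quasi-Potential}

Put $\varphi_i(x,\alpha)=\sum_ve^{\la\alpha,v\ra}p(x,i,v)$. Let $e^{H(x,\alpha)}$ be the Perron-Frobenius eigenvalue of $[\varphi_iP(i,j)]_{i,j}$, and $(r_i(x,\alpha))_i$ the right eigenvector with sum one. Then
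\begin{equation}\label{tilt}
q_{x,\alpha}(i;v,j)=p(x,i,v)P(i,j)\,e^{\la\alpha,v\ra-H(x,\alpha)}\,\frac{r_j(x,\alpha)}{r_i(x,\alpha)}
\end{equation}
is a probability on the pairs $(v,j)$, under which $v$ and $j$ are independent. Both $H$ and $r$ are smooth functions of $(\varphi_i)_i$. So they are smooth in $\alpha$ and, for bounded $\alpha$, Lipschitz in $x$ together with their $\alpha$-derivatives. We have $H(x,0)=0$ and $\nabla_\alpha H(x,0)=\bar f(x)$. In particular,
\begin{equation}\label{Hlip}
|H(x,\alpha)-H(y,\alpha)|\le C|\alpha|\,|x-y|\quad\text{for bounded }\alpha.
\end{equation}
The formula $H=\lim n^{-1}\ln\E\prod_{k<n}\varphi_{\xi_k}$ shows that $|\alpha|_\infty-C\le H\le|\alpha|_\infty$. It also shows that $H$ is a convex function of $(\ln\varphi_i)_i$ whose gradient is a probability vector. Hence $\nabla^2_\alpha H$ dominates a convex combination of the covariance matrices $\nabla^2_\alpha\ln\varphi_i$. By {\bf(A.2)}, $H$ is therefore uniformly convex in $\alpha$ on bounded sets. It follows that $\nabla_\alpha H(x,\cdot)$ is a diffeomorphism of $\R^d$ onto the open unit ball of $\ell^1$.

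Let $L(x,\cdot)$ be the Legendre transform of $H(x,\cdot)$. The action of a controlled path is $\int L(\phi_t,v_t)\,dt$. The {\it quasi-potential} $V(y)$ is the infimum of the actions of the paths from $0$ to $y$, of any duration. Since $L\le C$ for $|v|_1\le1$, the function $V$ is Lipschitz.

It is convenient to truncate $L$. By compactness, there is $\eps_0>0$ such that $|\nabla_\alpha H|_1<1-2\eps_0$ whenever $H\le0$. Fix $M$ so large that $V$ is $M$-Lipschitz and that $|\nabla_\alpha H(x,\alpha)|_1\le1-\eps_0$ implies $|\alpha|\le M$. Set
$$\hat L(x,v)=\max_{|\alpha|\le M}\bigl\{\la\alpha,v\ra-H(x,\alpha)\bigr\}.$$
Then $0\le\hat L\le L$, with $\hat L=L$ for $|v|_1\le1-\eps_0$, and $\hat L(x,\bar f(x))=0$.

\begin{lem}\label{Lhat}
{\rm(a)} $M(|v|-1)\le\hat L(x,v)\le M|v|+C$, and $\hat L(x,v)\ge c\min(|a|,|a|^2)$ with $a=v-\bar f(x)$.

{\rm(b)} The function $\hat L^{1/2}$ is Lipschitz in $(x,v)$.

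{\rm(c)} Every controlled path has a time change with $|v|_1\le1-2\eps_0$ whose action is at most the integral of $\hat L$ along the original path.
\end{lem}

\pf The upper bound in (a) is clear. For the lower bounds, take $\alpha=Mv/|v|$ and $\alpha=ca/\max(1,|a|)$.

By uniform convexity, the maximizer $\alpha$ at $(x,v)$ satisfies $|\alpha|^2\le C\hat L(x,v)$. Using it at $(x',v')$, we get from \eqref{Hlip} that $\hat L(x,v)-\hat L(x',v')\le C\hat L(x,v)^{1/2}(|x-x'|+|v-v'|)$. This gives (b).

For (c), slow the path down by the factor $\lambda=\max(1,|v|_1/(1-2\eps_0))$. If $\lambda>1$, write $v/\lambda=\nabla_\alpha H(x,\alpha)$. Then $|\alpha|\le M$ and $H(x,\alpha)>0$, so that $\hat L(x,v)\ge\la\alpha,v\ra-\lambda H(x,\alpha)=\lambda L(x,v/\lambda)$. \qed

\section{Large Deviations Estimates with Error Terms}

In this section $T$ is a fixed positive integer, on which constants may depend, and
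$$m^{-2/3}\le\delta\le m^{-3/5}.$$
For $x,y\in\Lambda$ and $t\ge0$, define
$$J_t(x,y)=\inf\Bigl\{\int_0^t\hat L(\phi_s,v_s)\,ds+M|\phi_t-y|;\ \phi=\Psi(x,v)\Bigr\},\qquad J=J_T.$$
Lemma \ref{Lhat} (c) gives
\begin{equation}\label{VJ}
V(y)\le V(x)+J(x,y).
\end{equation}
A change of starting point can be repaired as in Lemma \ref{sko} (b). By Lemma \ref{sko} (a), Lemma \ref{Lhat} (b) and Minkowski's inequality, this gives
\begin{equation}\label{Jlip}
J(x',y)^{1/2}\le J(x,y)^{1/2}+C|x-x'|.
\end{equation}

\subsection{Upper Bound}

\begin{thm}\label{th:up}
For all $x,y\in\Lambda_m$ and $i\in E$,
$$\ln\P^i_x\{Z_{mT}=y\}\le-m\min_{y'\in\Lambda,\ |y'-y|\le C\delta}J(x,y')+\frac C{m\delta^2}.$$
\end{thm}

\pf Fix $x$ and write $J_t(y)=J_t(x,y)$. This function is $M$-Lipschitz in $y$.

{\it First Step. Dependence on Time.} For $h>0$ and $v\in\R^d$,
\begin{align}
J_{t+h}\bigl(\Pi(y+hv)\bigr)&\le J_t(y)+\int_0^h\hat L\bigl(\Pi(y+sv),v\bigr)\,ds,\label{dp1}\\
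\min_{|y'-y|\le h}J_t(y')&\le J_{t+h}(y).\label{dp2}
\end{align}
For \eqref{dp1}, extend a path from $\phi_t$ straight to $y$ in time $\eps$, at a cost at most $M|\phi_t-y|+C\eps$. Continue with the control $v$, and let $\eps\to0$. For \eqref{dp2}, we have $|\dot\phi|\le|v|$, so Lemma \ref{Lhat} (a) gives
$$\int_t^{t+h}\hat L+M|\phi_{t+h}-y|\ge M(|\phi_t-y|-h)^+.$$
The right-hand side equals $M|\phi_t-y'|$ for some $y'\in[y,\phi_t]$ with $|y'-y|\le h$. The two inequalities show in particular that $J_t(y)$ is Lipschitz in $t$.

{\it Second Step. A Subsolution.} Let $\delta_t=4\delta e^{\beta t}$, with a constant $\beta$ chosen below. For $0\le t\le T+1$ and $z\in\Omega=(-2\delta,1+2\delta)^d$, set
$$u(t,z)=\min\{J_t(y);\ y\in\Lambda,\ |y-z|_\infty\le\delta_t\}.$$
This function is Lipschitz, uniformly in $\delta$. It is nonincreasing in $z_j$ for $z_j\le2\delta$, because the set of admissible $y$ then grows with $z_j$. Likewise, it is nondecreasing in $z_j$ for $z_j\ge1-2\delta$.

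Let $(t,z)$ be a point of differentiability and $y$ a minimizer. Take $v\in\R^d$ and $|w|_\infty\le\beta\delta_t$, and put $z'=z+h(v+w)$. For small $h$ we have $z'\in\Omega$ and $|y+hv-z'|_\infty\le\delta_{t+h}$. Since $z'\in\Omega$, the last inequality persists when $y+hv$ is replaced by its projection. Hence \eqref{dp1} gives $\partial_tu+\la\nabla u,v+w\ra\le\hat L(y,v)$. Optimizing over $v$ and $w$, we find that $|\nabla u|\le M$ and
$$\partial_tu+H(y,\nabla u)+\beta\delta_t|\nabla u|_1\le0.$$
By \eqref{Hlip}, we can fix $\beta$ so that, at every point of differentiability,
\begin{equation}\label{sub}
\Theta:=\partial_tu(t,z)+H\bigl(z_0,\nabla u(t,z)\bigr)\le0\quad\text{if }z_0\in\Lambda,\ |z-z_0|_\infty\le\delta.
\end{equation}

{\it Third Step. Mollification.} Let $\eta$ be a probability density which is the square of a smooth function with compact support in $(0,1)\times(-1,1)^d$. Then $|D\eta|^2\le C\eta$, where $D$ is the space-time gradient. Put
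$$U(t,z)=\int u(t+\delta s,z+\delta z')\,\eta(s,z')\,ds\,dz'.$$
Fix $(t,z_0)\in[0,T]\times\Lambda$. For the average that defines $U(t,z_0)$, let $\bar\Theta$ be the mean of $\Theta$, and let $\sigma_0^2$ and $\sigma^2$ be the total variances of $\nabla u$ and $Du$. Uniform convexity gives $\partial_tU+H(z_0,\nabla U)\le\bar\Theta-c\sigma_0^2$. Since $-C\le\Theta\le0$, the variance of $\partial_tu=\Theta-H(z_0,\nabla u)$ is at most $C|\bar\Theta|+C\sigma_0^2$. Hence
\begin{equation}\label{gain}
\partial_tU+H(z_0,\nabla U)\le-c\sigma^2\quad\text{at }(t,z_0).
\end{equation}
On the other hand, $D^2U(t,z_0)=-\delta^{-1}\int(Du-DU(t,z_0))\otimes D\eta$. By the Cauchy-Schwarz inequality, its norm is at most $C\sigma/\delta$. Also $|D^3U|\le C/\delta^2$ everywhere. With $R=m\delta$, we obtain
\begin{equation}\label{hess}
m^{-1}|D^2U|\le C(\sigma/R+1/R^2)\quad\text{within distance $2/m$ of }(t,z_0).
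\end{equation}

{\it Fourth Step. A Supermartingale.} Let $\alpha_n=\nabla U(n/m,Z_n)$ and
$$F_n=e^{mU(n/m,Z_n)}\,r_{\xi_n}(Z_n,\alpha_n).$$
By the monotonicity near the faces, $U(t,Z_{n+1})\le U(t,Z_n+f_n/m)$ for every $t$. We expand around $(n/m,Z_n)$, using \eqref{hess} both for the exponent and for $\alpha_{n+1}-\alpha_n$. Since \eqref{tilt} is a probability and $R^2\le m$, we deduce from \eqref{gain} that
$$\E[F_{n+1}|\F_n]\le F_n\exp\bigl(-c\sigma^2+C\sigma/R+C/R^2\bigr)\le F_n\,e^{C/R^2}.$$
We have $U(0,x)=0$, because $J_s(\chi^x_s)=0$ and $|\chi^x_s-x|\le\delta$ for $s\le\delta$. By \eqref{dp2}, $U(T,y)\ge\min_{|y'-y|\le C\delta}J(x,y')$. The factors $r_j$ are bounded above and below, so Markov's inequality completes the proof. \qed

\subsection{Lower Bound}

For a function $\alpha$ on a compact interval, $\|\alpha\|$ denotes the sum of its supremum norm and its total variation.

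\begin{thm}\label{th:low}
Let $B>0$. Let $(\phi,v)$ be a controlled path on $[0,T]$ such that $v_t=\nabla_\alpha H(\phi_t,\alpha_t)$ a.e., with $\|\alpha\|\le B$. For all $i\in E$ and $x\in\Lambda_m$ with $|x-\phi_0|\le2\delta$,
$$\ln\P^i_x\{|Z_{mT}-\phi_T|\le\delta\}\ge-m\int_0^TL(\phi_t,v_t)\,dt-Cm\delta\|\alpha\|-\frac C{m\delta^2}.$$
The constant $C$ and the threshold on $m$ depend on the path only through $B$.
\end{thm}

We use the following small ball estimate, proved in Section \ref{app1}.

\begin{lem}\label{ball}
Let $(Y_n)$ be an adapted process in $\R^d$, with $Y_0=0$, whose increments are bounded by $C$ and have conditional covariance at least $c\,{\rm Id}$. Put $\mathcal E_n=\{\max_{l\le n}|Y_l|<R\}$, and assume that $|\E[Y_{n+1}-Y_n|\F_n]|\le1/R$ on $\mathcal E_n$. There is $C'$, depending only on $c$ and $C$, such that $\P(\mathcal E_n)\ge e^{-C'n/R^2}$ if $R\ge C'$.
\end{lem}

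\noindent$\Box$ Proof of Theorem \ref{th:low}. Write $\phi_{(n)},\alpha_{(n)}$ for the values at time $n/m$, and $v_{(n)}=\nabla_\alpha H(\phi_{(n)},\alpha_{(n)})$. Since $\phi$ is Lipschitz and $\|\alpha\|\le B$,
$$\sum_{n<mT}\Bigl|v_{(n)}-m\int_{n/m}^{(n+1)/m}v\Bigr|\le C,\qquad\sum_{n<mT}L(\phi_{(n)},v_{(n)})\le m\int_0^TL+C.$$
Choose $w$ with $|w|\le2\delta$ such that $\phi'=\Psi(x,v+w)$ ends at $\phi_T$. Then $|\phi'-\phi|\le C\delta$.

Under a new law $\Q$, draw $(f_n,\xi_{n+1})$ from $q_{Z_n,\alpha_{(n)}}(\xi_n;\cdot)$. Put $\gamma_n(j)=\nabla_\alpha\ln r_j(Z_n,\alpha_{(n)})$. Differentiating the total mass of \eqref{tilt} in $\alpha$ gives
\begin{equation}\label{corr}
\E_\Q\bigl[f_n+\gamma_n(\xi_{n+1})-\gamma_n(\xi_n)\,\big|\,\F_n\bigr]=\nabla_\alpha H(Z_n,\alpha_{(n)}).
\end{equation}
Define
$$\Delta_n=\sum_{l<n}(f_l-v_{(l)}-w),\qquad Y_n=\Delta_n+\sum_{l<n}\bigl(\gamma_l(\xi_{l+1})-\gamma_l(\xi_l)\bigr).$$
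The sequences $\gamma_l(j)$, $l\le mT$, have bounded total variation, so $|Y_n-\Delta_n|\le C$.

Let $R=\kappa m\delta$. If the constant $\kappa$ is small, Lemma \ref{sko} shows that $|Z_n-\phi'_{n/m}|\le\delta$ on $\mathcal E_n$. On this event, the conditional mean of $Y_{n+1}-Y_n$ is $O(\delta)$ by \eqref{corr}. It is less than $1/R$ because $m\delta^2\to0$. The conditional covariance is bounded below, since $f_n$ and $\xi_{n+1}$ are conditionally independent. Lemma \ref{ball} yields $\Q(\mathcal E_{mT})\ge e^{-C/(m\delta^2)}$.

The factors $r_j$ in $d\Q/d\P$ telescope up to a bounded term. Therefore
\begin{align*}
\ln\frac{d\Q}{d\P}\le C+\sum_{n<mT}\Bigl[&L(\phi_{(n)},v_{(n)})+\la\alpha_{(n)},\Delta_{n+1}-\Delta_n+w\ra\\
&+H(\phi_{(n)},\alpha_{(n)})-H(Z_n,\alpha_{(n)})\Bigr].
\end{align*}
On $\mathcal E_{mT}$, summation by parts and \eqref{Hlip} bound this by $m\int_0^TL+Cm\delta\|\alpha\|+C$. Since $|Z_{mT}-\phi_T|\le\delta$ on this event, the result follows. \qed

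\subsection{Law of Large Numbers}

Take $\alpha=0$ in \eqref{corr}. For $n\le mT$, the sum $\sum_{l<n}(f_l-\bar f(Z_l))$ is then a martingale with bounded increments, plus a bounded term. Azuma's inequality, Lemma \ref{sko} and Gronwall's lemma give, for each $\eps>0$ and uniformly in $x$ and $i$,
\begin{equation}\label{lln}
\P^i_x\Bigl\{\max_{n\le mT}|Z_n-\chi^x_{n/m}|>\eps\Bigr\}\le Ce^{-cm}.
\end{equation}

\section{Analysis of the Deadlock Phenomenon}

Fix $\ell\in(0,d)$. Let $G=\{x\in\Lambda:|x|_1<\ell\}$, $\partial G=\{x\in\Lambda:|x|_1=\ell\}$ and $\bar G=G\cup\partial G$. We set
$$\nu=\inf\{n\ge0:|X_n|_1=\lfloor m\ell\rfloor\},\qquad\tau^{(m)}=\nu/m,\qquad\bar V=\min_{\partial G}V.$$
The first of the next two assumptions is that of \cite{CDS2}.

\smallskip\noindent{\bf Assumption (A.4).} The origin is the only equilibrium of the averaged flow, and it is stable. For $x\in\bar G$, we have $\chi^x_t\in G$ for all $t>0$, and $\chi^x_t\to0$ as $t\to\infty$.

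\smallskip\noindent{\bf Assumption (A.5).} For $x\in\Lambda$ near the origin and $t\ge0$, $|\chi^x_t|\le Ce^{-ct}|x|$.

\smallskip
Assumption {\bf(A.5)} holds if $\la\bar f(x),x\ra\le-c|x|^2$ near the origin. This covers the case where all components of $\bar f(0)$ are negative, and the two-stacks model of \cite[Section 5]{CDS2} when $g_j(z)\ge cz$.

Under {\bf(A.4)}, the convergence to $0$ is uniform on $\bar G$, and the orbits issued from a compact set $K\subset G$ stay in a compact subset of $G$. Enlarge $K$ to contain a neighborhood of $0$, and apply \eqref{lln} on successive long time intervals. This gives
\begin{equation}\label{early}
\P^i_x\{\nu\le n\}\le C(n+1)e^{-cm},\qquad x\in K\cap\Lambda_m,\ n\ge0.
\end{equation}

\subsection{Mean Deadlock Time}

\begin{thm}\label{th:main}
Assume {\bf(A.1--5)}, and let $K$ be a compact subset of $G$. There is a constant $C$ such that, for all large $m$, all $x\in K\cap\Lambda_m$ and all $i\in E$,
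$$\bigl|\ln\E^i_x\tau^{(m)}-m\bar V\bigr|\le Cm^{1/3}.$$
\end{thm}

\pf We cut the time before the deadlock into about $\ln m$ blocks. A fixed tolerance $\delta=m^{-2/3}$ would lose a factor $\ln m$. We avoid this by allowing a larger tolerance in the distant past, where little action is spent. The first lemma is proved in Section \ref{app2}, and it fixes the value of $T$.

\begin{lem}\label{lyap}
There are an integer $T$, a neighborhood $G'$ of $\bar G$ in $\Lambda$ and a Lipschitz function $N$ on $\Lambda$ such that $|x|^2\le N(x)$, $V\le CN$ and, for $x\in G'$ and $y\in\Lambda$,
$$|\chi^x_T|\le|x|/4,\qquad N(y)\le\tfrac12N(x)+CJ(x,y).$$
\end{lem}

In the next lemma, the index runs backwards in time.

\begin{lem}\label{chain}
There is $\rho\in(1/2,1)$ with the following property. Let $y_0,\dots,y_n\in G'$, let $c_k\ge J(y_{k+1},y_k)$ for $0\le k<n$, and put $e=\sum_{k<n}c_k-V(y_0)$. Then
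$$\sum_{k\le j<n}c_j\le2e+C\rho^k,\qquad0\le k\le n.$$
In particular, $e\ge-C\rho^n$.
\end{lem}

\pf Let $s_k=\sum_{k\le j<n}c_j$, with $s_k=0$ for $k\ge n$. By \eqref{VJ} and Lemma \ref{lyap},
$$s_k-e\le V(y_k)\le C2^{k-n}+C\sum_{k\le j<n}2^{k-j}c_j.$$
Here we may take $C\ge1$. Choose an integer $b$ with $C2^{-b}\le1/2$, and split the sum at $j=k+b$. We get $s_k-e\le C2^{k-n}+C(s_k-s_{k+b})+s_k/2$. So $t_k=s_k-2e$ satisfies
$$t_{k+b}\le\theta t_k+2^{k-n},\qquad\theta=1-1/(2C).$$
Since $t_0=2V(y_0)-s_0$ is bounded above, $t_k\le C\theta^{k/b}+C2^{k-n}$ for the multiples $k\le n$ of $b$. The sequence $(t_k)$ is nonincreasing. For a general $k$, use the largest multiple of $b$ not exceeding $k/2$. \qed

The last lemma, proved in Section \ref{app3}, provides an optimal path. We may have to increase $\rho$.

\begin{lem}\label{optimal}
There is a controlled path $(\phi,v)$ on $(-\infty,0]$, with $\phi_0\in\partial G$ and action at most $\bar V$, such that $|\phi_{-kT}|\le C\rho^k$ for all $k\ge0$. On $I_k=[-(k+1)T,-kT]$, it satisfies $v_t=\nabla_\alpha H(\phi_t,\alpha_t)$ a.e., with $\|\alpha\|\le C\rho^k$.
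\end{lem}

Let $n$ be the least integer with $\rho^n\le1/m$, and put $\delta_k=(k+1)m^{-2/3}$ for $0\le k\le n$. Then $\delta_{k+1}\le2\delta_k$, and
\begin{equation}\label{sums}
\sum_{k\le n}\Bigl(\frac1{m\delta_k^2}+m\delta_k\rho^k\Bigr)+\frac n{m\delta_n^2}\le Cm^{1/3}.
\end{equation}

{\it First Step. Upper Bound.} Start from any state with $|X_0|_1<\lfloor m\ell\rfloor$. Apply Theorem \ref{th:low} on $n$ successive blocks to the averaged flow, with $\alpha=0$ and $\delta=\delta_n$. This brings the walker within $\delta_n+C/m\le2\delta_{n-1}$ of $\phi_{-nT}$. Then apply it to the path of Lemma \ref{optimal} on $I_{n-1},\dots,I_0$, with $\delta=\delta_k$ on $I_k$. This brings the walker within $m^{-2/3}$ of $\partial G$. At most $Cm^{1/3}$ prescribed steps then ensure that a deadlock has occurred. By \eqref{sums} and {\bf(A.2)},
$$\P\{\nu\le3nTm\}\ge\exp(-m\bar V-Cm^{1/3}).$$
As the starting state is arbitrary, $\E\tau^{(m)}\le3nT\exp(m\bar V+Cm^{1/3})$.

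{\it Second Step. Lower Bound.} Start again from any such state, and consider the event $\{\nu=nTm\}$. On this event, the points $y_k=Z_{(n-k)Tm}$ lie in $\bar G$, and $y_0$ is within $1/m$ of $\partial G$. There are $e^{O(\ln^2m)}$ possible sequences $(y_k)$. By Theorem \ref{th:up} and \eqref{sums}, each of them has probability at most
$$\exp\Bigl(-m\sum_{k<n}J(y_{k+1},y_k')+Cm^{1/3}\Bigr),$$
for some points $y_k'\in G'$ with $|y_k'-y_k|\le C\delta_k$. Put $y_n'=y_n$, $c_k=J(y_{k+1}',y_k')$ and $e=\sum c_k-V(y_0')$. By \eqref{Jlip}, $J(y_{k+1},y_k')\ge c_k-C\delta_{k+1}\sqrt{c_k}$. By Lemma \ref{chain}, $e\ge-C/m$ and $c_k\le2e^++C\rho^k$. Hence
$$C\sum_{k<n}\delta_{k+1}\sqrt{c_k}\le Cm^{-2/3}\bigl(1+n^2\sqrt{e^+}\bigr)\le Cm^{-2/3}+e^+.$$
Since $V(y_0')\ge\bar V-Cm^{-2/3}$, we find that $\sum J(y_{k+1},y_k')\ge\bar V-Cm^{-2/3}$. Thus
$$\P\{\nu=nTm\}\le\pi_m:=\exp(-m\bar V+Cm^{1/3}).$$
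By the Markov property, $\P\{\nu=l\}\le\pi_m$ for every $l\ge nTm$. For $x\in K$, \eqref{early} gives $\P^i_x\{\nu<nTm\}\le1/4$. So $\P^i_x\{\nu\le1/(4\pi_m)\}\le1/2$, and $\E^i_x\nu\ge1/(8\pi_m)$. \qed

\subsection{Exponential Limit Law}

The next result does not use {\bf(A.5)}. Its proof replaces the coupling of \cite{CDS2} by regeneration at a single state, a classical device for rare events \cite{Kei}.

\begin{thm}\label{th:exp}
Assume {\bf(A.1--4)}, and let $K$ be a compact subset of $G$. There is $c>0$ such that, for all large $m$, all $x\in K\cap\Lambda_m$ and all $i\in E$,
$$\sup_{t\ge0}\bigl|\P^i_x\{\tau^{(m)}>t\,\E^i_x\tau^{(m)}\}-e^{-t}\bigr|\le e^{-cm}.$$
\end{thm}

\pf Enlarge $K$ to contain neighborhoods of $0$ and of the compact set $\{\chi^y_1:y\in\bar G\}$. Choose $\eps>0$ so that \eqref{early} holds with $c=4\eps$, and so that $\P\{Z_m\notin K\}\le Ce^{-\eps m}$ from every starting point in $\bar G$. Below, $\eta$ denotes a quantity of the form $Ce^{-\eps m}$.

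Write $\zeta_n=(Z_n,\xi_n)$. If the period of $P$ is even, the chain $\xi$ alternates between two sets $E_0$ and $E_1$, and the parity of $|X_n|_1+{\bf1}_{E_1}(\xi_n)$ is conserved. We then keep only the states with the same parity as $\zeta_0=(x,i)$. In all cases, the indices $j$ of the remaining states $(0,j)$ form one irreducible class of $P^2$. These states therefore communicate through the round trips $0\to e_1\to0$. Fix one of them, $o$, and let $\sigma$ be its hitting time.

Start from any state $\zeta$ that is not deadlocked and lies over $G$. By \eqref{lln}, with probability at least $1/2$, the walker enters a given small neighborhood of $0$ within $Cm$ steps. If the neighborhood is small enough, {\bf(A.2)} shows that $o$ is then reached within $Cm$ further steps with probability at least $ce^{-\eps m/2}$. Hence $\E_\zeta[\sigma\wedge\nu]\le e^{\eps m}$. If $\zeta$ lies over $K$, then by \eqref{early}
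$$\P_\zeta\{\nu\le\sigma\}\le\P_\zeta\{\nu\le e^{2\eps m}\}+\P_\zeta\{\sigma\wedge\nu>e^{2\eps m}\}\le\eta.$$
Put $h(\zeta)=\E_\zeta\nu$ and $h_*=h(o)$, so that $h_*\ge ce^{4\eps m}$ by \eqref{early}. The Markov property at $\sigma$ gives $h(\zeta)\le(1+\eta)h_*$ for all these $\zeta$, and $h(\zeta)\ge(1-\eta)h_*$ for $\zeta$ over $K$.

Let $S(t)=\P^i_x\{\nu>t\}$ and $I(t)=\int_t^\infty S$. For an integer $n$, we have $I(n)=\E^i_x[h(\zeta_n);\nu>n]$. If $n\ge m$, the Markov property at time $n-m$ gives $\P^i_x\{\nu>n,Z_n\notin K\}\le\eta$. Hence $|I(n)/h_*-S(n)|\le\eta$. The same bound holds for $n<m$, where both terms are within $\eta$ of $1$, and it extends to real times because $1/h_*\le\eta$. Thus
$$I'=-I/h_*+O(\eta),\qquad I(0)=h(\zeta_0)=h_*(1+O(\eta)).$$
Solving this equation gives $I(t)/h_*=e^{-t/h_*}+O(\eta)$, and so $S(t)=e^{-t/h_*}+O(\eta)$, uniformly in $t$. Replacing $h_*$ by $h(\zeta_0)$ costs another $O(\eta)$. \qed

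\section{Two Planar Models}

From now on $E$ has a single element, which we omit from the notation. We fix a smooth nondecreasing function $\omega$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The coordinates of the walker are written $X^1,X^2$.

\begin{thm}\label{th:opt}
Let $d=2$.

{\rm(a)} There is a model with $C^\infty$ transition probabilities, satisfying {\bf(A.1--5)}, such that $\ln\E_0\tau^{(m)}\ge m\bar V+cm^{1/3}$ for all large $m$.

{\rm(b)} For every $\gamma<1/3$, there is a model satisfying {\bf(A.1--5)} such that $\ln\E_0\tau^{(m)}\le m\bar V-m^\gamma$ for all large $m$.
\end{thm}

\subsection{An Optimal Path Creeping along a Face}

\noindent$\Box$ Proof of (a). Take $\ell=3/2$. Put $s=x_1+x_2$, $\theta=\omega(10s-11)$ and $\kappa=(1-x_2)\,\omega(10s-12)$, and define
$$p(x,e_1)=\frac{2+\theta-\kappa}{12},\quad p(x,-e_1)=\frac{4+\kappa}{12},\quad p(x,e_2)=\frac{2-\theta}{12},\quad p(x,-e_2)=\frac4{12}.$$
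Both components of $\bar f$ are at most $-1/12$, so {\bf(A.1--5)} hold. Let $a=\ln2$.

{\it First Step. The Action.} We compute $e^{H(x,(a,a))}=1-\kappa/24$. Where $\kappa=0$, the tilted drift is $b=\nabla_\alpha H(x,(a,a))=(1+\theta,1-\theta)/6$, and $L(x,b)=a(b_1+b_2)$. Consider the integral curve of $b$ through $(0.2,1)$. Forwards, it runs along the face $\{x_2=1\}$ up to $\partial G$. Backwards, it stays in the square until it meets the face $\{x_1=0\}$. We have $\kappa=0$ all along, so its action is $a$ times the increase of $s$. On the face $\{x_1=0\}$, we have $H(x,(0,a))=0$. The corresponding control $(-1/6,1/6)$ moves the path up this face from the origin, again at cost $a$ per unit of $s$. Hence $\bar V\le a\ell$.

{\it Second Step. A Moment Bound.} Let $\mathcal P$ be the transition operator of $X$. Put $a'=a-1/m$, $F_j=e^{a'X^j}$ and $F_{12}=F_1F_2$. Reflection on the faces $\{x_j=1\}$ decreases these functions. Since $p(x,e_1)+p(x,e_2)\le1/3$,
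$$\mathcal PF_{12}\le(1-c/m)F_{12}+C(F_1+F_2),$$
where the last term accounts for the faces $\{x_j=0\}$. The coefficients are constant for $s\le1.1$, and $F_j\le e^{-cm}F_{12}$ for $s>1.1$. Therefore
$$\mathcal PF_j\le(1-c/m)F_j+C+Ce^{-cm}F_{12}.$$
For a large constant $A$, the function $F=F_{12}+Am(F_1+F_2)$ thus satisfies $\mathcal PF\le(1-c/m)F+Cm$. It follows that $\E_0F(X_n)\le Cm^2$, and
\begin{equation}\label{level}
\P_0\{|X_n|_1=k\}\le Cm^2e^{-ak}\quad\text{for all }n,k.
\end{equation}

{\it Third Step. The Cost of Creeping.} Let $R=m^{1/3}$, $y=(m-X^2)/R$ and $g=1+\frac1{10}\cos y$. In the region $s\ge1.3$, we have $\kappa=y/R^2$ and $2p(x,e_2)=p(x,-e_2)/2=1/6$. The faces $\{x_j=0\}$ do not meet this region. Reflection on the other two faces decreases $|X|_1$ and does not change $g$, which is even in $y$. Hence
$$e^{-a|X|_1}\,\mathcal P\bigl(e^{a|X|_1}g\bigr)\le g-\frac1{R^2}\Bigl[\frac{yg}{24}+\frac{\cos y}{60}+o(1)\Bigr].$$
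The bracket is bounded below by a positive constant, as one sees by separating $y\le1$ and $y\ge1$. For a small constant $\eps$ and $a''=a+\eps/R^2$, the function $e^{a''|X|_1}g$ is therefore superharmonic in the region.

Let $k_1=\lceil1.3m\rceil$ and $k_2=\lfloor m\ell\rfloor$. From the level $|X|_1=k_1$, the probability of reaching $k_2$ before going below $k_1$ is at most $2e^{-a''(k_2-k_1)}$. A deadlock requires such a crossing. By \eqref{level},
$$\P_0\{\nu\le n\}\le Cnm^2e^{-ak_2-\eps(k_2-k_1)/R^2}\le n\,e^{-m\bar V-cm^{1/3}}.$$
This proves (a). \qed

\subsection{A Weakly Attracting Face}

\noindent$\Box$ Proof of (b). Take $\ell=1$, an integer $k\ge2$, and $\eps>0$ small in terms of $k$. Put $a=2^{-k-1}\eps$, $g_0=\tanh(a/2)$ and $u(x)=\frac a4\min(x_2,x_1^{2k+1})$. Define
$$p(x,\pm e_j)=\tfrac14\bigl(1\mp g_j(x)\bigr),\qquad g_1=g_0-u,\qquad g_2=\tfrac14(x_1^k+x_2).$$
We have $\bar f_1\le-c$ and $\bar f_2\le-x_2/8$, so {\bf(A.1--5)} hold.

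{\it First Step. The Action.} Let $W=ax_1+\eps x_2(x_2+x_1^{k+1})$. Then $W\ge a$ on $\partial G$. We have
$$2\bigl(e^{H(x,\alpha)}-1\bigr)=\sum_{j=1,2}\bigl(\tanh(\alpha_j/2)-g_j\bigr)\sinh\alpha_j.$$
At $\alpha=\nabla W$, the first term is at most $C_k\eps^2x_1^k(x_1^{k+1}+x_2)$. Since $\alpha_2\le g_2$, the second one is at most $-\alpha_2g_2/2\le-\frac\eps8x_1^k(x_1^{k+1}+x_2)$. So $H(x,\nabla W)\le0$. Moreover, $H(x,(0,\partial_2W))\le0$ everywhere, and $H(x,(a,0))=0$ on $\{x_2=0\}$. We use these three vectors $\alpha$ in the interior, on $\{x_1=0\}$ and on $\{x_2=0\}$ respectively. They give $L(\phi,v)\ge\frac d{dt}W(\phi)$ a.e.\ along any controlled path in $G$. Hence $\bar V\ge a$.

{\it Second Step. Change of Measure.} Start from any $x\in G\cap\Lambda_m$. Under $\Q$, give the steps $\pm e_1$ the probabilities $(1\pm g_0)/4$, and leave the others unchanged. Let $\nu'\ge\nu$ be the first time at which $X^1=m$, so that $\E_\Q\nu'\le Cm$. A step $\pm e_1$ contributes the factor $e^{\mp a}(1\pm u/(1\mp g_0))$ to $d\P/d\Q$. The conditional $\Q$-mean of the logarithm of the second factor is at least $\frac u2\sinh a-u^2\ge au/4$. The sum of the horizontal components of the $f_n$, $n<\nu'$, is at most $m(1-x_1)$. By Jensen's inequality,
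\begin{equation}\label{jensen}
\ln\E_xe^{-\nu/m}\ge-am+amx_1+\frac a4\,\E_\Q\sum_{n<\nu'}u(Z_n)-C.
\end{equation}

{\it Third Step. The Gain.} Put $\theta=m^{-1/(3k+1)}$, $b=\theta^k$ and $\gamma_k=(k-1)/(3k+1)$. Then $1/(bm)=\theta^{2k+1}$ and $m\theta^{2k+2}=m^{\gamma_k}$. We claim that the right-hand side of \eqref{jensen} is at least $-am+cm^{\gamma_k}$. This is clear if $x_1\ge\theta$.

Otherwise, consider the $n_1=\lfloor\theta m\rfloor$ steps that follow the first visit of $X^1$ to $\lceil2\theta m\rceil$. During these steps, $\theta\le X^1/m\le4\theta$, and so $g_2\le Cb$ whenever $bX^2\le3$. Let $\Phi$ be smooth and even, equal to $y^2$ for $|y|\le1$ and constant for $|y|\ge2$. The conditional mean increment of $\Phi(bX^2)$ is always at least $-Cb^2$. It is at least $b^2/4$ when $bX^2\le c'$, for a small constant $c'$. Since $\Phi$ is bounded and $b^2n_1\to\infty$, the expected number of these steps with $bX^2>c'$ is at least $cn_1$. At each of them, $u\ge c\theta^{2k+1}$. This proves the claim.

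As $a<1$, we deduce that $\P_x\{\nu\le m^2\}\ge\E_xe^{-\nu/m}-e^{-m}\ge\frac12\exp(-am+cm^{\gamma_k})$ for every starting point. Therefore $\E_0\tau^{(m)}\le2m\exp(m\bar V-cm^{\gamma_k})$. Finally, $\gamma_k\to1/3$ as $k\to\infty$. \qed

\section{Degenerate Attractor}

We now show that some hypothesis such as {\bf(A.5)} is needed for any error bound.

\begin{thm}\label{th:slow}
Let $d=4$ and $\ell=1$, and let $(\eta_m)$ be a positive sequence tending to $0$. There is a model satisfying {\bf(A.1--4)} such that
$$\bigl|\ln\E_0\tau^{(m)}-m\bar V\bigr|\ge m\eta_m\quad\text{for infinitely many }m.$$
\end{thm}

\pf The idea is to build two models that agree on $\Lambda_m$ but have different values of $\bar V$. For a Lipschitz field $F:\Lambda\to\R^4$, set
$$p(x,v)=\frac{B(\la F(x),v\ra)}{z(x)},\qquad B(t)=\frac t{e^t-1},$$
where $z(x)$ is the normalizing factor. Since $B(-t)=e^tB(t)=B(t)+t$, we have $\bar f=-F/z$ and $H(x,F(x))=0$. Call $F$ {\it admissible} if $F(0)=0$, $\la F(x),x\ra>0$ for $x\ne0$, and $F(x)=x$ for $|x|\ge1/4$. Then $|\chi_t|$ decreases strictly away from the origin, and so does $|\chi_t|_1$ where $|\chi_t|\ge1/4$. So {\bf(A.1--4)} hold. We write $\bar V(F)$ for the corresponding value of $\bar V$.

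{\it First Step. A Barrier Crossed by Critical Points.} Whitney \cite{Whi} showed that there is a $C^2$ function on $\R^3$ which is not constant on an arc of critical points. Normalize it, compose it with $\omega$, cut it off away from the arc, and carry it by a chart to the unit sphere of $\R^4$. We obtain a $C^2$ function $U_0$ with values in $[0,1]$, supported inside the open positive orthant. It has an arc $\Gamma_0$ of critical points in this orthant, joining $y_0$ to $y_1$, with $U_0(y_0)=0$ and $U_0(y_1)=1$. Put
$$U(x)=\omega(|x|-1)\,U_0(x/|x|)+\omega(|x|-2)\bigl(1-U_0(x/|x|)\bigr).$$
Then $U=0$ for $|x|\le1$, $U=1$ for $|x|\ge3$, and $\la\nabla U,x\ra\ge0$. Near the coordinate hyperplanes, $U$ is radial. Finally, $\nabla U$ vanishes on the connected set $\Gamma=[0,2y_0]\cup2\Gamma_0\cup[2y_1,4y_1]$.

{\it Second Step. Two Fields.} Let $F$ be admissible, with $F(x)=\beta_0x$ for $|x|\le6r$, where $0<\beta_0\le1$ and $6r\le1/4$. Put $U_r(x)=r^2U(x/r)$. Given a large $m$ and $0<\beta\le\beta_0$, define $F'=F''=F$ for $|x|\ge6r$ and, for $|x|\le6r$,
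\begin{gather*}
F'(x)=\bigl[\beta+(\beta_0-\beta)\,\omega(|x|/r-5)\bigr]x+\nabla U_r(x),\qquad F''=F'-\psi\,\nabla U_r,\\
\psi(x)=\omega\bigl(4m\,{\rm dist}(x,m^{-1}\Z^4)\bigr)\,\omega\bigl(2-m\,{\rm dist}(x,r\Gamma)\bigr).
\end{gather*}
The function $\psi$ is $Cm$-Lipschitz, and $|\nabla U_r|\le C/m$ on its support. So the Lipschitz constants of $F'$ and $F''$ in $\{|x|\le6r\}$ are bounded independently of $r,m,\beta_0,\beta$. Both fields are admissible and equal to $\beta x$ for $|x|\le r$. They agree on $\Lambda_m$, so they give the same value of $\E_0\tau^{(m)}$.

They also agree for $|x|\ge3r$. Let $\Sigma=\{x\in\Lambda:|x|=4r\}$, and let $A$ be the common infimum of the actions of the paths from $\Sigma$ to $\partial G$ inside $\{|x|\ge4r\}$. For $|x|\le4r$, the field $F'$ is the gradient of $W=U_r+\beta|x|^2/2$, whose normal derivative vanishes on the faces. Since $H(x,\nabla W)=0$, we have $L\ge\frac d{dt}W$ along the paths in this ball. Hence $\bar V(F')\ge A+r^2$.

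Now follow $r\Gamma$ from $\{|x|<r\}$ to $\{|x|>3r\}$ by a polygonal line within distance $1/(2m)$, going round the balls of radius $1/(4m)$ centered at the lattice points. We have $\psi=1$ on this curve. So each point of $\Sigma$ is joined to $0$ by a curve on which $F''(x)=\beta x$, and whose length is bounded independently of $\beta$. Along it, at speed $\beta$, we have $L\le C\beta^2$, and the action is $O(\beta)$. For $\beta$ small enough, $\bar V(F'')\le A+r^2/2$. Consequently, one of the two fields satisfies
\begin{equation}\label{bad}
\bigl|m^{-1}\ln\E_0\tau^{(m)}-\bar V\bigr|\ge r^2/4.
\end{equation}

{\it Third Step. Iteration.} Start from $F_1(x)=x$ and $r_1=1/24$. Given $F_k$ and $r_k$, choose a large $m_k$ with $\eta_{m_k}\le r_k^2/8$, and let $F_{k+1}$ be a field satisfying \eqref{bad} with $r=r_k$ and $m=m_k$. The Lipschitz constants remain uniformly bounded. So a modification of the field in a ball of radius $6r'$ about $0$ changes $\bar V$ by at most $Cr'$. Choose $r_{k+1}$ with $6r_{k+1}<\min(r_k,1/m_k)$ and $Cr_{k+1}\le r_k^2/8$.

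The fields $F_k$ converge to an admissible field $F$, equal to $F_{k+1}$ for $|x|\ge6r_{k+1}$. It agrees with $F_{k+1}$ on $\Lambda_{m_k}$, and $|\bar V(F)-\bar V(F_{k+1})|\le r_k^2/8$. By \eqref{bad}, it has the required property at every $m_k$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{ball}}\label{app1}

Let $u_n=1-|Y_n|^2/R^2$, $\Delta=u_{n+1}-u_n$ and $g(u)=e^{\lambda u}-1$. On $\mathcal E_n$, we have $|\Delta|\le C/R$ and $\E[\Delta|\F_n]\ge-C/R^2$. If moreover $|Y_n|\ge R/2$ and $R$ is large, then $\E[\Delta^2|\F_n]\ge c/R^2$. Recall that $e^z\ge1+z+z^2/4$ for $|z|\le1$. Choosing $\lambda$ large, and then $R$ large, we get $\E[g(u_{n+1})|\F_n]\ge g(u_n)$ in this case. If $|Y_n|<R/2$, then $g(u_n)\ge g(3/4)$, and $\E[g(u_{n+1})|\F_n]\ge(1-C/R^2)g(u_n)$. Since $g(u_{n+1})\le0$ on $\mathcal E_n\setminus\mathcal E_{n+1}$, induction gives
$$g(1)\,\P(\mathcal E_n)\ge\E[g(u_n);\mathcal E_n]\ge(1-C/R^2)^ng(1).$$
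\qed

\subsection{Proof of Lemma \ref{lyap}}\label{app2}

By {\bf(A.4--5)} and the Lipschitz dependence of the flow on its starting point, $|\chi^x_t|\le Ce^{-ct}|x|$ on a neighborhood $G'$ of $\bar G$. Let $\mathcal S=\{j:\bar f_j(0)<0\}$, and choose $c_0>0$ with $\bar f_j(0)\le-2c_0$ for $j\in\mathcal S$. Since $0$ is an equilibrium, $\bar f_j(0)=0$ for $j\notin\mathcal S$. Fix $T$ so that $|\chi^x_T|\le|x|/4$ on $G'$ and $e^{-c_0T}\le1/2$. With a large constant $A\ge1$, set
$$N(x)=A|x|^2+\sum_{j\in\mathcal S}x_j.$$

Let $x^0$ be $x$ with its coordinates in $\mathcal S$ set to zero. The path $\phi_t=tx^0$, $0\le t\le1$, is driven by $v=x^0+\bar f(0)$, and $|v-\bar f(\phi_t)|\le C|x|$. By Lemma \ref{Lhat} (b) and (c), $V(x^0)\le C|x|^2$. As $V$ is Lipschitz, $V\le CN$.

Now let $(\phi,v)$ start from $x\in G'$, and put $I=\int_0^T\hat L$. Since $N$ is Lipschitz, it suffices to prove that $N(\phi_T)\le\frac12N(x)+CI$. We may assume that $I\le1$. With $a=v-\bar f(\phi)$, Lemma \ref{Lhat} (a) gives $\int_0^T|a|\le C\sqrt I$. By Lemma \ref{sko} (a) and Gronwall's lemma, $|\phi_t-\chi^x_t|\le C\sqrt I$ on $[0,T]$. Hence
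$$|\phi_T|^2\le|x|^2/8+CI,\qquad|\phi_t|^2\le C(|x|^2+I).$$
For $j\in\mathcal S$, we have $v_j\le-2c_0+C|\phi|+|a|\le-c_0+C(|\phi|^2+\hat L)$. Moreover $\dot\phi_j\le v_j$ where $\phi_j>0$, and $\dot\phi_j=0$ a.e.\ where $\phi_j=0$. As $\phi_j\le1$, we get $\dot\phi_j\le-c_0\phi_j+C(|\phi|^2+\hat L)$ a.e. So $(\phi_T)_j\le x_j/2+C(|x|^2+I)$. The claim follows for $A$ large. \qed

\subsection{Proof of Lemma \ref{optimal}}\label{app3}

{\it Existence.} Take paths from $0$ to $\partial G$ whose actions tend to $\bar V$, and stop them when they first reach $\partial G$. By Lemma \ref{Lhat} (c), we may assume that $|v|_1\le1-2\eps_0$. Shift them to end at time $0$, and extend them to $(-\infty,0]$ by resting at the origin with $v=\bar f(0)$, which costs nothing. Along a subsequence, the controls converge weakly and the paths converge locally uniformly. By Lemma \ref{sko} (a), the limit $(\phi,v)$ is a controlled path in $\bar G$, with $\phi_0\in\partial G$ and $|v|_1\le1-2\eps_0$. Since $\hat L$ is convex in $v$ and Lipschitz in $x$, its action is at most $\bar V$.

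Let $c_k$ be the action on $I_k$. Lemma \ref{chain} applies to the points $y_k=\phi_{-kT}$ for every $n$, with $e\le0$. Hence $c_k\le C\rho^k$. Lemma \ref{lyap} then gives $|y_k|^2\le N(y_k)\le C\rho^k$. In particular, $V(y_k)\to0$.

{\it Regularity.} Define $\alpha_t$ by $v_t=\nabla_\alpha H(\phi_t,\alpha_t)$, so that $\alpha_t=\nabla_vL(\phi_t,v_t)$. Let $\eta$ be a Lipschitz function on $I_k$ that vanishes at the left endpoint, and let $b=\sup|\eta|$. Replace $v$ by $v+s\dot\eta$ on $I_k$, with $s>0$ small. The path moves by at most $Csb$. By Lemma \ref{Lhat} (b), the action on $I_k$ becomes at most
$$c_k+s\int_{I_k}\la\alpha,\dot\eta\ra+Csb\sqrt{c_k}+O(s^2).$$
Let $y'$ be the new endpoint. If $k\ge1$, then \eqref{Jlip} gives $J(y',y_{k-1})\le(\sqrt{c_{k-1}}+Csb)^2$. If $k=0$, then $V(y_0)\le V(y')+Csb$. We now add up \eqref{VJ} along the modified sequence of points. Since $V(y_n)\to0$ and $V(y_0)\ge\bar V\ge\sum c_j$, we obtain
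$$0\le s\int_{I_k}\la\alpha,\dot\eta\ra+Csb\rho^{k/2}+O(s^2).$$
Let $s\to0$, and apply the same argument to $-\eta$. This gives $|\int_{I_k}\la\alpha,\dot\eta\ra|\le C\rho^{k/2}\sup|\eta|$. By the Riesz representation theorem, $\alpha_t=\lambda([t,-kT])$ a.e.\ on $I_k$, for a vector measure $\lambda$ of total variation at most $C\rho^{k/2}$. Replacing $\rho$ by $\sqrt\rho$ completes the proof. \qed

\end{document}
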